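\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\wh}{\widehat}

\title{The Direct Summand Problem for Artin-Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
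\subjclass[2020]{16E65, 16H10, 16S38, 13D22.}

\begin{document}

\begin{abstract}
The direct summand theorem of Hochster and Andr\'e says that a regular commutative ring splits off from each of its module-finite commutative extensions. We determine when the same is true of a noetherian Artin-Schelter regular PI algebra $A$ and its noncommutative extensions, in every dimension and characteristic. All finite extensions of $A$ split if and only if $A$ has dimension at most two, and this also holds for skew polynomial rings with arbitrary parameters. If the centre of $A$ is required to remain central, then in dimension at least three all extensions split precisely when the characteristic is zero and $A$ is Azumaya in codimension one. We also construct nonsplit extensions which are connected graded domains, including one of a polynomial ring in three variables.
\end{abstract}
\maketitle

\section{Introduction}
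We work over an algebraically closed field $\Bbbk$, whose characteristic is arbitrary unless it is specified. One of the central results of commutative algebra is the direct summand theorem:

\begin{thm}[{\cite{hochster,andre}}]\label{classical}
Let $R$ be a regular commutative noetherian ring, and let $S\supseteq R$ be a commutative ring which is finitely generated as an $R$-module. Then $R$ is a direct summand of the $R$-module $S$.
\end{thm}

Hochster conjectured this and proved it for rings containing a field. In mixed characteristic it is due to Heitmann \cite{heitmann} in dimension three and to Andr\'e in general; see also \cite{bhatt}. An equivalent statement is Hochster's \emph{monomial conjecture}, one instance of which says that $uvw\notin(u^2,v^2,w^2)$ for a system of parameters $u,v,w$ of a three-dimensional local ring.

Several neighbouring theorems have noncommutative versions. These include the Auslander--Buchsbaum and Bass formulas \cite{jorgensen,wuzhang} and, for very general quantisations of polynomial rings, the Hochster--Roberts theorem \cite{stpierre}. In the graded theory, regular rings are replaced by Artin-Schelter (AS) regular algebras. The \emph{direct summand problem} then asks whether a noetherian AS regular algebra $A$ is a direct summand, as a left module, of every graded algebra $B\supseteq A$ which is finitely generated over $A$ on both sides. We call such a $B$ a \emph{finite extension}, and say that it \emph{splits on the left} if $A$ is a summand. Splitting is known in the following situations:
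\begin{itemize}
\item $A=B^H$ for an action of a semisimple Hopf algebra $H$, by averaging, as in \cite{kkz};
\item $B$ has maximal depth over $A$, since it is then free by \cite{jorgensen};
\item $A$ is central in $B$ and $\chr\Bbbk=0$, by taking a normalised trace.
\end{itemize}
We have not found the general problem stated in print, and we know of no published answer. Our first result solves it for algebras satisfying a polynomial identity (PI algebras) and for skew polynomial rings.

\begin{thm}[Proposition \ref{dimtwo}, Theorem \ref{monomialthm}]\label{introA}
Let $A$ be a noetherian AS regular algebra of dimension $d$ which is either PI or a skew polynomial ring. Then every finite extension of $A$ splits on the left if and only if $d\leqslant2$. When $d\geqslant3$, there are homogeneous $u,v,w\in A$ and a connected graded finite extension $B$ such that
\[
uvw\in u^2B+v^2B+w^2B\qquad\text{but}\qquad uvw\notin u^2A+v^2A+w^2A.
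\]
\end{thm}

The same construction shows that, for every complete regular local ring of dimension at least three, Theorem \ref{classical} becomes false if $S$ is allowed to be noncommutative (Corollary \ref{localcor}).

These extensions need not preserve the centre $Z(A)$, and one might hope that this is the only source of trouble. Call a finite extension \emph{central} if $Z(A)\subseteq Z(B)$. Our main result shows that the answer for central extensions is governed by ramification.

\begin{thm}[Theorem \ref{centralthm}]\label{introB}
Let $A$ be a noetherian AS regular PI algebra of dimension $d$. Every central finite extension of $A$ splits on the left if and only if one of the following holds:
\begin{enumerate}
\item $d\leqslant2$; or
\item $\chr\Bbbk=0$ and $A_\fp$ is Azumaya for every height one prime $\fp$ of $Z(A)$.
\end{enumerate}
\end{thm}

For a PI skew polynomial ring in characteristic $0$, condition (2) says that the ozone group of \cite{cgwz} contains no reflections (Corollary \ref{ozonecor}). Our last result shows that splitting cannot be restored by requiring $B$ to be a domain, even in characteristic $0$.

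\begin{thm}[Theorem \ref{domainthm}]\label{introC}
Suppose that $\chr\Bbbk\neq2,3$. The algebra $\Bbbk_{-1}[u,v][w]$ has a central finite extension which is a connected graded domain and splits on neither side. The commutative polynomial ring $\Bbbk[u,v^2,w]$ has a finite extension with the same two properties.
\end{thm}

To prove Theorems \ref{introB} and \ref{introC}, we change an order along one divisor, in a direction which depends on a rational function of large degree. A splitting of the new order lies in a finite-dimensional space which does not depend on that function. This forces it to be integral on a whole family of orders at once, and the family is chosen to make that impossible. Such changes are elementary transformations. Their use to kill cohomology is familiar from de Jong's work on Azumaya algebras \cite{dejong}; here we use them to kill the class which would give a splitting. In characteristic $p$ the obstruction is that the $p\times p$ identity matrix has trace zero, as in the theorem of Benson and Carlson on summands of endomorphism modules \cite{bc}.

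We do not settle the problem for all AS regular algebras which are not PI. Proposition \ref{identity} applies to many of them, but it requires three normal elements.

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{prelim} collects definitions and the results that we quote. Theorem \ref{introA} is proved in Sections \ref{lowsec} and \ref{monomialsec}. Section \ref{movingsec} gives the general construction of nonsplit orders, which we apply to prove Theorem \ref{introB} in Section \ref{centralsec} and Theorem \ref{introC} in Section \ref{domainsec}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
Gradings are by $\mathbb Z$, and noetherian means left and right noetherian. A graded algebra $A$ is \emph{connected} if $A=\Bbbk\oplus A_{\geqslant1}$. A grading defines an action of $\Bbbk^\times$, in which $\lambda$ multiplies elements of degree $i$ by $\lambda^i$. Since $\Bbbk$ is infinite, a subspace is graded if and only if it is stable under this action. We write $E_{ij}$ for the matrix units.

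A finite extension $B$ of a connected graded algebra $A$ splits on the left if and only if there is a left $A$-linear map $\phi:B\to A$ with $\phi(1)=1$. We may then replace $\phi$ by its component of degree zero. If such a map exists, then $IB\cap A=I$ for every right ideal $I$ of $A$. Splitting on the right is defined symmetrically.

\subsection{Definitions and Basic Results}
\begin{defn}
A connected graded algebra $A$ is \emph{AS regular of dimension $d$} if it has global dimension $d$, it has finite GK dimension and, on each side, $\Ext^i_A(\Bbbk,A)$ is one-dimensional for $i=d$ and zero otherwise.
\end{defn}

The basic examples are the \emph{skew polynomial rings} $\Bbbk_{\mathbf q}[x_1,\dots,x_d]$. These have generators of degree one and relations $x_jx_i=q_{ij}x_ix_j$ for $i<j$, where $q_{ij}\in\Bbbk^\times$. We write $\Bbbk_{-1}[x_1,\dots,x_d]$ if every $q_{ij}$ equals $-1$. In the PI case we rely on the following theorem of Stafford and Zhang.

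\begin{thm}[{\cite{sz}}]\label{szthm}
A noetherian AS regular PI algebra $A$ of dimension $d$ is a domain and a maximal order, has GK dimension $d$, and is a finitely generated module over its centre $Z$.
\end{thm}

It follows that $Z$ is a finitely generated normal domain of dimension $d$. By \cite[\S1]{ag}, we have $A=\bigcap A_\fp$, where $\fp$ runs over the height one primes of $Z$, and each $A_\fp$ is a maximal order over the discrete valuation ring $Z_\fp$. By \cite[\S18]{reiner}, the radical $J$ of $A_\fp$ is invertible, it is the only nonzero prime ideal, and
\begin{equation}\label{ramindex}
\fp A_\fp=J^e\qquad\text{for some }e\geqslant1.
\end{equation}

\begin{lem}\label{basic}
Let $A$ be as in Theorem \ref{szthm}.
\begin{enumerate}
\item There is a central polynomial subring $P=\Bbbk[y_1,\dots,y_d]$, with the $y_i$ homogeneous of the same degree, over which $A$ is free of finite rank.
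\item If $\chr\Bbbk=0$, then $A_\fp$ is Azumaya if and only if $e=1$ in \eqref{ramindex}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a graded Noether normalisation of $Z$, and raise its generators to suitable powers. The local cohomology of $A$ is the same over $P$ as over $A$ \cite[Theorem 8.3]{az}, so it vanishes in degrees less than $d$. Hence $A$ is a maximal Cohen--Macaulay $P$-module, and so is free.

(2) The algebra $A_\fp$ has centre $Z_\fp$, so it is Azumaya if and only if $A_\fp/\fp A_\fp$ is separable over the residue field. In characteristic $0$ this means that $A_\fp/\fp A_\fp$ is semisimple, that is, $e=1$.
\end{proof}

\section{Algebras of Dimension at Most Two}\label{lowsec}
In low dimension we can adapt Hochster's observation that a maximal Cohen--Macaulay module gives a splitting.

\begin{prop}\label{dimtwo}
Let $A$ be a noetherian AS regular domain of dimension $d\leqslant2$. Then every finite extension $B$ of $A$ splits on both sides.
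\end{prop}
\begin{proof}
Let $F$ be the double dual of the right $A$-module $B$. This is a graded $(B,A)$-bimodule, and it is nonzero because $B$ has positive rank. As a right $A$-module it is a finitely generated second syzygy, so it is free.

The cokernel of the natural map $B\to F$ is $\Ext^2_A(T,A)$, where $T$ is the Auslander transpose of $B_A$. Let $T'$ be the largest finite-dimensional submodule of $T$. By the Auslander--Buchsbaum formula \cite{jorgensen}, $\Ext^2_A(T/T',A)=0$, so the cokernel embeds in the finite-dimensional space $\Ext^2_A(T',A)$. Therefore $F$ is also finitely generated as a left $A$-module.

Let $s$ be its projective dimension on the left. Then $\Tor^A_s(\Bbbk,F)$ is a nonzero finite-dimensional graded right module. It contains a shift of $\Bbbk$, and $\Tor_d^A(-,\Bbbk)$ is left exact, so
\[
H_{s+d}\big(\Bbbk\otimes^{\mathbf L}_AF\otimes_A^{\mathbf L}\Bbbk\big)=\Tor_d^A\big(\Tor_s^A(\Bbbk,F),\Bbbk\big)\neq0.
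\]
On the other hand, $F\otimes^{\mathbf L}_A\Bbbk$ is concentrated in degree zero, so this complex has no homology above degree $d$. Hence $s=0$ and $F$ is left free.

Choose a basis element $x\in F$, with coordinate function $\lambda:F\to A$. Then $b\mapsto\lambda(bx)$ is a left splitting. The other side is symmetric.
\end{proof}

\section{Failure of the Monomial Conjecture}\label{monomialsec}
We now turn to dimension at least three, where everything follows from one matrix identity. For a polynomial ring in three variables, the module $N$ below is the second syzygy of the trivial module.

\begin{prop}\label{identity}
Let $D$ be a noetherian domain with quotient division ring $Q$. Let $z_0,z_1,z_2\in D$ be nonzero normal elements which commute pairwise up to central units, and put $c=z_0z_1z_2$. Suppose that $g$ is an automorphism of $D$ with
\[
g(z_0)=-z_0,\quad g(z_1)=z_1,\quad g(z_2)=z_2,\quad\text{and}\quad a-g(a)\in z_0D\ \text{ for all }a\in D.
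\]
Let $e_1,e_2$ be the standard basis of column vectors, let $e_0=e_1+e_2$, and set
\[
N=\sum_{i=0}^2e_iz_i^{-1}D\subseteq Q^2,\qquad E=\{\beta\in M_2(Q)\mid\beta N\subseteq N\}.
\]
Then $\iota(a)=\diag(a,g(a))$ embeds $D$ in $E$, the ring $E$ is finitely generated over $\iota(D)$ on both sides, and
\[
\iota(c)\in\sum_i\iota(z_i^2)E,\qquad\iota(c)\in\sum_iE\,\iota(z_i^2).
\]
\end{prop}
\begin{proof}
By normality, $z_i^{-1}D=Dz_i^{-1}$. Hence $\iota(a)$ maps $e_1z_1^{-1}$ and $e_2z_2^{-1}$ into $N$, and
\[
\iota(a)e_0z_0^{-1}=e_0\,g(a)z_0^{-1}+e_1(a-g(a))z_0^{-1}\in N.
\]
Thus $\iota(D)\subseteq E$. Since $D^2\subseteq N\subseteq c^{-1}D^2$, we have $E\subseteq M_2(c^{-1}D)$, which is a noetherian $\iota(D)$-module on each side.

Now consider the matrices
\[
n_0=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad n_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad n_2=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
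\]
They satisfy $n_ie_i=0$, $n_ie_j=\pm e_i$ for $j\neq i$, and $n_0+n_1+n_2=\diag(1,-1)$. Put $b_i=z_i^{-2}c\,n_i$. Then $b_i$ kills $e_iz_i^{-1}$. If $\{i,j,l\}=\{0,1,2\}$, then $b_i$ sends $e_jz_j^{-1}$ to a central unit times $e_iz_i^{-1}z_l$. Therefore $b_i\in E$. As $\iota(z_i^2)$ is the scalar matrix $z_i^2$, we obtain
\begin{equation}\label{mainidentity}
\iota(z_0^2)b_0+\iota(z_1^2)b_1+\iota(z_2^2)b_2=\diag(c,-c)=\iota(c).
\end{equation}
Finally, $b_i\iota(z_i^2)$ and $\iota(z_i^2)b_i$ differ by a central unit, which gives the other inclusion.
\end{proof}

The identity passes to free algebras over a commutative ring.

\begin{lem}\label{transfer}
In Proposition \ref{identity}, suppose that $D$ is commutative and is a finite module over the noetherian ring $D^g$. Let $A$ be a nonzero $D$-algebra which is free of finite rank. Then $A$ embeds in a ring $E'$ which is a finite module over the central subring $D^g\subseteq A$, and in which $c\in\sum z_i^2E'$.
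\end{lem}
\begin{proof}
View $N$ as a $D$-bimodule, with left action given by $\iota$. The two actions agree on $D^g$. Let $M=A\otimes_DN$, which is a faithful left $A$-module, and let $E'$ be the endomorphism ring of the right $D$-module $M$. Then $A\subseteq E'$, and $E'$ is a finite $D^g$-algebra. A $D$-basis of $A$ identifies the $D$-bimodule $M$ with a direct sum of copies of $N$. Letting the $b_i$ act diagonally, we see that \eqref{mainidentity} holds in $E'$.
\end{proof}

\begin{thm}\label{monomialthm}
Let $A$ be a noetherian AS regular algebra of dimension $d\geqslant3$ which is PI or a skew polynomial ring. Then there are homogeneous $u,v,w\in A$ and a connected graded finite extension $B$ such that $uvw$ lies in $u^2B+v^2B+w^2B$ but not in $u^2A+v^2A+w^2A$. In particular, $B$ does not split on the left.
\end{thm}
\begin{proof}
If $A$ is a skew polynomial ring, let $D=A$ and $(u,v,w)=(x_1,x_2,x_3)$. Otherwise let $D=P$ be as in Lemma \ref{basic} (1), and let $(u,v,w)=(y_1,y_2,y_3)$. In both cases, let $g$ negate $u$ and fix the other variables, and take $(z_0,z_1,z_2)=(u,v,w)$.

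Proposition \ref{identity}, followed in the second case by Lemma \ref{transfer}, gives a graded finite extension $E'$ of $A$ in which $uvw=u^2b_0+v^2b_1+w^2b_2$. Each $b_i$ has the same positive degree as $u$, so this equation holds in $B=\Bbbk\oplus E'_{\geqslant1}$.

The monomial basis of $D$ shows that $uvw\notin u^2D+v^2D+w^2D$. The same is true in $A$, because $A$ is free over $D$.
\end{proof}

Together with Proposition \ref{dimtwo}, this proves Theorem \ref{introA}. We also obtain a local statement, which includes mixed characteristic.

\begin{cor}\label{localcor}
Let $R$ be a commutative complete regular local ring of dimension $d\geqslant3$. Then there is a ring $S\supseteq R$, finitely generated over $R$ on both sides, such that $R$ is not a direct summand of the left $R$-module $S$.
\end{cor}
\begin{proof}
By Cohen's structure theorem, $R$ is finite over a subring $D=F[[x_1,\dots,x_d]]$ or $D=W[[x_2,\dots,x_d]]$, where $F$ is a field and $W$ is a Cohen ring. In the second case let $x_1$ be the residue characteristic. Since $R$ is Cohen--Macaulay, it is free over $D$. Apply Lemma \ref{transfer} with $(z_0,z_1,z_2)=(x_3,x_2,x_1)$, where $g$ negates $x_3$ and fixes the coefficients and the other variables. As the $z_i$ form a regular sequence in $R$, we have $z_0z_1z_2\notin(z_0^2,z_1^2,z_2^2)R$.
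\end{proof}

\section{Moving an Order Along a Divisor}\label{movingsec}
The previous construction gives little control over the centre, and produces zero divisors. This section provides a more flexible one.

We fix the following notation. Let $C$ be a finitely generated connected graded normal commutative domain of dimension at least three, with field of fractions $K$. Let $\fp$ be a graded prime of height one, let $R=C_\fp$, and let $t\in C$ be a homogeneous uniformiser of $R$. Let $A\subseteq\cO$ be graded $C$-algebras which are finitely generated and torsion-free as $C$-modules, with $A$ connected. Set
\[
\Lambda=A_\fp,\qquad Q=A\otimes_CK,\qquad S=\cO\otimes_CK,\qquad\wh\cO=\cO\otimes_C\wh R,\qquad\wh S=S\otimes_K\wh K,
\]
where $\wh R$ and $\wh K$ are the $t$-adic completions. The action of $\Bbbk^\times$ extends to all of these rings. By an \emph{order} in $\wh S$ we mean an $\wh R$-subalgebra which is a finitely generated module and spans $\wh S$ over $\wh K$.

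Since $\dim C/\fp\geqslant2$, there are homogeneous elements of $C$ of equal degree whose images in $C/\fp$ are algebraically independent. Let $f\in R$ be the ratio of two of them. Then $f$ is fixed by $\Bbbk^\times$, and its residue is transcendental over $\Bbbk$.

\begin{lem}\label{independence}
Let $U\subseteq Q$ be a finite-dimensional $\Bbbk$-subspace. For all sufficiently large $N$, if $y_0,\dots,y_h\in U$ satisfy $\sum_jf^{Nj}y_j\in\Lambda$, then every $y_j$ lies in $\Lambda$.
\end{lem}
\begin{proof}
Every nonzero polynomial in $f$ is a unit of $R$, so $Q/\Lambda$ is a torsion-free $\Bbbk[f]$-module. The image $\overline U$ of $U$ therefore generates a free $\Bbbk[f]$-module of finite rank. Fix a basis of this module, and let $N$ exceed the degrees of the coordinates of all elements of $\overline U$. Then the sum of the spaces $f^{Nj}\overline U$ is direct.
\end{proof}

\begin{prop}\label{moving}
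Suppose that $\wh S$ contains a unital subalgebra $M_n(\Bbbk)$ whose elements commute with $A$ and are fixed by $\Bbbk^\times$. Let $\cB\supseteq A$ be a $\Bbbk^\times$-stable order in $\wh S$, and suppose that
\begin{equation}\label{spancondition}
\sum_{g\in\SL_n(\Bbbk)}g\cB g^{-1}\quad\text{contains an element }q\in Q\setminus\Lambda.
\end{equation}
Then there is a connected graded $C$-subalgebra $B\subseteq S$ which is a finite extension of $A$ and splits on neither side.
\end{prop}
\begin{proof}
Write $q=\sum_{i=1}^rg_i\beta_ig_i^{-1}$ with $\beta_i\in\cB$, and choose distinct $c_1,\dots,c_r\in\Bbbk$. There is a matrix $\gamma(X)\in\SL_n(\Bbbk[X])$ with $\gamma(c_i)=g_i$ for all $i$. Indeed, factor each $g_i$ into elementary matrices, multiply the off-diagonal entries of its factors by the $i$th Lagrange polynomial, and take the product of all the resulting matrices. Expanding
\[
\gamma(X)\beta_i\gamma(X)^{-1}=\sum_j\beta_{ij}X^j\qquad(\beta_{ij}\in\wh S),
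\]
we have $q=\sum_{i,j}c_i^j\beta_{ij}$.

We first construct a sequence of extensions. For $N\geqslant1$, put
\[
\cB_N=\gamma(f^N)\,\cB\,\gamma(f^N)^{-1}.
\]
This is a $\Bbbk^\times$-stable order containing $A$. All the elements $\gamma(f^N)^{\pm1}$ lie in the finitely generated $\wh R$-module $\wh R\,M_n(\Bbbk)$. Hence there is an $m$, \emph{independent of $N$}, with
\begin{equation}\label{uniform}
t^m\wh\cO\subseteq\cB_N\subseteq t^{-m}\wh\cO.
\end{equation}
Increasing $m$, we may assume that $t^m\cO$ lies in positive degrees. Let
\[
B'_N=\cB_N\cap\bigcap_{\fq\neq\fp}\cO_\fq\subseteq S,
\]
where $\fq$ runs over height one primes of $C$. This is a $\Bbbk^\times$-stable $C$-algebra which contains $A$ and $t^m\cO$. It is contained in $t^{-m}$ times the reflexive hull of $\cO$, so it is a finitely generated graded $C$-module. Therefore $B_N=\Bbbk\oplus(B'_N)_{\geqslant1}$ is a connected graded finite extension of $A$ containing $t^m\cO$.

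We claim that
\begin{equation}\label{localisation}
(B_N)_\fp=\cB_N\cap S.
\end{equation}
As $B'_N/B_N$ is finite-dimensional and graded, it is enough to prove this for $B'_N$. One inclusion is clear. For the other, let $x\in\cB_N\cap S$. By \eqref{uniform}, $s_1t^mx\in\cO$ for some $s_1\in C\setminus\fp$. Since $t$ is a uniformiser at $\fp$, there is an $s_2\in C\setminus\fp$ with $s_2/t\in C_\fq$ for all $\fq\neq\fp$. Then $s_1s_2^mx\in B'_N$, proving the claim.

Next we choose $N$. As $S$ is dense in $\wh S$, there are $x_{ij}\in S$ with $x_{ij}-\beta_{ij}\in t^m\wh\cO$. By \eqref{uniform}, for every $N$ and every $i$,
\begin{equation}\label{witness}
\sum_jf^{Nj}x_{ij}\in\cB_N\cap S\qquad\text{and}\qquad q-\sum_{i,j}c_i^jx_{ij}\in\cB_N\cap S.
\end{equation}
Let $\mathcal V$ be the space of left $A$-linear maps $t^m\cO\to A$ of degree zero. It is finite-dimensional, and each of its elements extends uniquely to a left $Q$-linear map $S\to Q$. Let $U\subseteq Q$ be the $\Bbbk$-span of the elements $\psi(x_{ij})$, for $\psi\in\mathcal V$. This is a finite-dimensional space which does not depend on $N$. Take $N$ large enough for Lemma \ref{independence} to apply to $U$.

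Suppose that $\phi:B_N\to A$ is a left splitting of degree zero, and extend it to $S$. Its restriction to $t^m\cO$ lies in $\mathcal V$, so $\phi(x_{ij})\in U$. By \eqref{localisation}, $\phi$ maps $\cB_N\cap S$ into $\Lambda$. The first part of \eqref{witness} gives $\sum_jf^{Nj}\phi(x_{ij})\in\Lambda$, and so every $\phi(x_{ij})$ lies in $\Lambda$ by Lemma \ref{independence}. The second part now gives $\phi(q)\in\Lambda$. But $\phi(q)=q\,\phi(1)=q$, a contradiction.

The same argument excludes right splittings for large $N$, so we may take $B=B_N$.
\end{proof}

In characteristic $0$, condition \eqref{spancondition} will come from the following lemma.

\begin{lem}\label{chain}
Let $O$ be a discrete valuation ring containing $\Bbbk$, with uniformiser $t$, and let $V$ be a finite-dimensional vector space over its field of fractions. Let $(L_j)_{j\in\mathbb Z}$ be a decreasing chain of lattices in $V$ with $L_{j+e}=tL_j$, where $e\geqslant2$. For $n\geqslant e$, put
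\[
\cB=\End_O(L_0\oplus\dots\oplus L_{n-1})\subseteq\End(V)\otimes_\Bbbk M_n(\Bbbk).
\]
If $T\in\End(V)$ satisfies $TL_j\subseteq L_{j-1}$ for all $j$, then $T\otimes1\in\sum_{g\in\SL_n(\Bbbk)}g\cB g^{-1}$.
\end{lem}
\begin{proof}
Conjugation by monomial matrices of determinant one permutes the $E_{ii}$ transitively. Also $\End_O(L_j)$ depends only on $j$ modulo $e$. Hence the sum contains $\End_O(L_j)\otimes1$ for every $j$, and it suffices to show that $T\in\sum_j\End_O(L_j)$.

Lifting a basis adapted to the flag of subspaces $L_j/tL_0$, we obtain a decomposition $L_0=F_0\oplus\dots\oplus F_{e-1}$ with
\[
L_j=\bigoplus_{i<j}tF_i\ \oplus\ \bigoplus_{i\geqslant j}F_i\qquad(0\leqslant j\leqslant e).
\]
Let $\pi_i\in\End(V)$ be the corresponding projections. Then $\pi_i(L_{i-1})=F_i\subseteq L_i$. This is clear for $i\geqslant1$; for $i=0$ it holds because $L_{-1}=t^{-1}L_{e-1}$ and $e-1>0$. Therefore $T\pi_i\in\End_O(L_{i-1})$, and $T=\sum_iT\pi_i$.
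\end{proof}

\section{Central Extensions}\label{centralsec}
Throughout this section, $A$ is a noetherian AS regular PI algebra of dimension $d$, with centre $Z$. We write $K$ for the field of fractions of $Z$, and $Q=A\otimes_ZK$. We treat the three possible cases in turn, applying the results of Section \ref{movingsec} with $C=Z$.

\subsection{The Unramified Case}
Here the classical trace argument still works.

\begin{prop}\label{unramified}
Suppose that $\chr\Bbbk=0$ and that $A_\fp$ is Azumaya for every height one prime $\fp$ of $Z$. Then $A$ is a bimodule direct summand of every central finite extension $B$.
\end{prop}
\begin{proof}
Since $Q$ is central simple over $K$, we have $B\otimes_ZK=Q\otimes_KE$, where $E$ is the centraliser of $Q$. Let $\tau:E\to K$ be the trace of the regular representation divided by $\dim_KE$. Then $\theta=1\otimes\tau$ is a $Q$-bimodule map with $\theta(1)=1$.

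Let $\fp$ have height one. Since $A_\fp$ is Azumaya, the image of $B_\fp$ in $Q\otimes_KE$ is $A_\fp\otimes_{Z_\fp}E'$, where $E'\subseteq E$ is a $Z_\fp$-subalgebra which is a finitely generated module. The elements of $E'$ are integral over $Z_\fp$, so $\tau(E')\subseteq Z_\fp$. Thus $\theta$ maps $B$ into $\bigcap_\fp A_\fp=A$.
\end{proof}

\subsection{The Ramified Case}
\begin{prop}\label{ramified}
Suppose that $\chr\Bbbk=0$, that $d\geqslant3$, and that $A_\fp$ is not Azumaya for some height one prime $\fp$. Then $A$ has a connected graded central finite extension which splits on neither side.
\end{prop}
\begin{proof}
The non-Azumaya locus is a proper closed subset which is stable under $\Bbbk^\times$, and $\fp$ defines one of its components. Hence $\fp$ is graded. Let $J$ and $e$ be as in \eqref{ramindex}, so that $e\geqslant2$ by Lemma \ref{basic} (2).

Take $\cO=M_e(\End_Z(A))$, with $A$ embedded diagonally by left multiplication. Writing $V=Q\otimes_K\wh K$, we have $\wh S=\End_{\wh K}(V)\otimes_\Bbbk M_e(\Bbbk)$. The second factor commutes with $A$ and is fixed by $\Bbbk^\times$. The lattices $L_j=J^j\otimes_R\wh R$ are stable under $A$ and $\Bbbk^\times$, and satisfy $L_{j+e}=tL_j$. So $\cB=\End_{\wh R}(L_0\oplus\dots\oplus L_{e-1})$ is a $\Bbbk^\times$-stable order containing $A$.

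Choose $q\in J^{-1}\setminus A_\fp$. Then $qL_j\subseteq L_{j-1}$ for all $j$, so \eqref{spancondition} holds by Lemma \ref{chain}. Proposition \ref{moving} gives the required extension, which is central because it is a $Z$-algebra.
\end{proof}

\subsection{Positive Characteristic}
\begin{prop}\label{charp}
Suppose that $\chr\Bbbk=p>0$ and $d\geqslant3$. Then $A$ has a connected graded central finite extension which splits on neither side.
\end{prop}
\begin{proof}
Let $\fp$ be any graded height one prime of $Z$. Take $\cO=M_p(A)$ and
\[
\cB=A\otimes_Z\End_{\wh R}\big(\wh R^{\,p-1}\oplus t\wh R\big).
\]
This order is $\Bbbk^\times$-stable, and it contains $A$ and $t^{-1}E_{1p}$. The conjugates of $E_{1p}$ under $\SL_p(\Bbbk)$ are the nilpotent matrices of rank one. They span the matrices of trace zero, and these include the identity. Hence \eqref{spancondition} holds with $q=t^{-1}$, and Proposition \ref{moving} applies.
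\end{proof}

\subsection{The Classification and a Corollary}
Combining Propositions \ref{dimtwo}, \ref{unramified}, \ref{ramified} and \ref{charp} gives Theorem \ref{introB}, in the following slightly stronger form.

\begin{thm}\label{centralthm}
If $d\leqslant2$, or if $\chr\Bbbk=0$ and $A$ is Azumaya at every height one prime of $Z$, then every central finite extension of $A$ splits on both sides. In all other cases, $A$ has a connected graded central finite extension which splits on neither side.
\end{thm}

For skew polynomial rings the criterion is group-theoretic. Let $A=\Bbbk_{\mathbf q}[x_1,\dots,x_d]$, where the $q_{ij}$ are roots of unity. Let $G$ be the finite group of diagonal automorphisms generated by conjugation by the $x_i$; this is the \emph{ozone group} of \cite{cgwz}. Clearly $Z=A^G$. A \emph{reflection} is a nonidentity element of $G$ which fixes all but one of the $x_i$.

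\begin{cor}\label{ozonecor}
Let $A$ be such a skew polynomial ring, with $\chr\Bbbk=0$ and $d\geqslant3$. Then every central finite extension of $A$ splits on the left if and only if $G$ contains no reflections.
\end{cor}
\begin{proof}
The quantum torus $A[x_1^{-1},\dots,x_d^{-1}]$ is Azumaya over its centre. So the only height one primes at which $A$ can fail to be Azumaya are the primes $\fp_i=Z\cap x_iA$. The radical of $A_{\fp_i}$ is generated by $x_i$. Hence the integer $e$ in \eqref{ramindex} is the least positive exponent $e_i$ with which $x_i$ occurs in a central monomial.

The exponent vectors of the central Laurent monomials form the annihilator of $G$ in $\mathbb Z^d$, and the projection of this lattice to the $i$th coordinate is $e_i\mathbb Z$. By duality, the subgroup of $G$ fixing every $x_j$ with $j\neq i$ has order $e_i$. Now apply Lemma \ref{basic} (2) and Theorem \ref{centralthm}.
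\end{proof}

\begin{example}
Let $A=\Bbbk_{-1}[x_1,\dots,x_d]$ and $\chr\Bbbk=0$. A product of $s$ distinct generators of $G$ negates $s$ variables if $s$ is even, and $d-s$ variables if $s$ is odd. So $G$ contains a reflection exactly when $d$ is even. It follows that all central finite extensions of $A$ split if and only if $d$ is odd or $d=2$.
\end{example}

\section{Extensions Which Are Domains}\label{domainsec}
Proposition \ref{moving} only needs matrices in the completion $\wh S$, so $S$ itself may be a division ring. We use this to prove Theorem \ref{introC}.

Let $\ell$ be a prime different from $\chr\Bbbk$, let $\omega\in\Bbbk$ be a primitive $\ell$th root of unity, and let $L\supseteq\Bbbk$ be a field. The \emph{symbol algebra} $(\alpha,\beta)_\ell$ is generated over $L$ by $a$ and $b$, subject to $a^\ell=\alpha$, $b^\ell=\beta$ and $ba=\omega ab$. We need two standard facts about it.
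\begin{enumerate}
\item[(a)] Suppose that, for some discrete valuation of $L$ which is trivial on $\Bbbk$, the element $\beta$ is a uniformiser and $\alpha$ is a unit whose residue is not an $\ell$th power. Then $(\alpha,\beta)_\ell$ is a division algebra, since $\beta$ is not a norm from $L(a)$.
\item[(b)] If $\beta=z^\ell$ with $z\in L$, then $(\alpha,\beta)_\ell\cong\End_L(L[a])$. Here $a$ acts by multiplication and $b$ acts by $a^j\mapsto z\omega^ja^j$.
\end{enumerate}

\begin{thm}\label{domainthm}
Suppose that $\chr\Bbbk\neq2,3$. Let $A$ be either $A_1=\Bbbk_{-1}[u,v][w]$ or its commutative polynomial subring $A_2=\Bbbk[u,v^2,w]$. Then $A$ has a finite extension which is a connected graded noetherian PI domain and splits on neither side. For $A_1$, this extension can be taken to be central.
\end{thm}
\begin{proof}
Put $t=u^2$ and $s=v^2$. Let $C=Z(A_1)=\Bbbk[t,s,w]$, which is contained in $A_2$, and let $\fp=tC$. Adjoin to $K$ an element $r$ of degree $2$ with $r^2=sw^2+t^2$. The resulting field is the rational function field $L=\Bbbk(t,r,w)$, in which $s=(r^2-t^2)/w^2$. Define
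\[
H=A_1\otimes_CL=(t,s)_2,\qquad\Delta=\big(tw,\ w^2(w^4+tr)\big)_3,\qquad S=H\otimes_L\Delta.
\]
Apply (a) to the valuations defined by $r-t$ and by $w^4+tr$. Both have residue field $\Bbbk(t,w)$, in which $t$ is not a square and $tw$ is not a cube. So $H$ and $\Delta$ are division algebras. Their degrees are coprime, so $S$ is also a division algebra.

Give the generators $a$ and $b$ of $\Delta$ degrees $1$ and $2$, and let $\cO\subseteq S$ be generated by $A_1$, $r$, $a$ and $b$. This is a graded $C$-algebra which is free of finite rank, and $\cO\otimes_CK=S$.

We now compute $\wh S$. The residue $sw^2$ of $r^2$ is not a square in $\Bbbk(s,w)$. Hence $\wh L=L\otimes_K\wh K$ is a field, with complete valuation ring $O=\wh R[r]$ and uniformiser $t$. By Hensel's lemma, there are unique $y,z\in O$ with
\[
y^2=s,\quad y\equiv r/w\pmod t,\qquad z^3=w^2(w^4+tr),\quad z\equiv w^2\pmod t.
\]
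By uniqueness, $\lambda\in\Bbbk^\times$ multiplies $y$ by $\lambda$ and $z$ by $\lambda^2$. The isomorphisms
\[
H\otimes_L\wh L\cong\End_{\wh L}(\wh L[u]),\qquad\Delta\otimes_L\wh L\cong\End_{\wh L}(\wh L[a])
\]
given by (b) are therefore $\Bbbk^\times$-equivariant. The basis $1,\ a/w,\ a^2/w^2$ of $\wh L[a]$ is fixed by $\Bbbk^\times$. Using it, and writing $V=\wh L[u]$, we obtain
\[
\wh S=\End_{\wh L}(V)\otimes_\Bbbk M_3(\Bbbk),
\]
where the second factor is fixed by $\Bbbk^\times$ and commutes with $A_1$.

The lattices $L_j=u^jO[u]\subseteq V$ satisfy $L_{j+2}=tL_j$. They are stable under $\Bbbk^\times$, $u$ and $w$. They are also stable under $v$, which multiplies $u^j$ by $(-1)^jy$. Thus $\cB=\End_O(L_0\oplus L_1\oplus L_2)$ is a $\Bbbk^\times$-stable order containing $A_1$.

For either choice of $A$, the element $q=u^{-1}=u/t$ lies in $(A\otimes_CK)\setminus A_\fp$, and $qL_j=L_{j-1}$. By Lemma \ref{chain} and Proposition \ref{moving}, there is a connected graded $C$-subalgebra $B\subseteq S$ which is a finite extension of $A$ and splits on neither side. It is a domain because $S$ is a division ring, and it is noetherian and PI because it is a finite $C$-module. When $A=A_1$, the extension is central because $C=Z(A_1)$.
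\end{proof}

\end{document}
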